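\documentclass[runningheads,envcountsame]{llncs}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,enumerate}
\let\doendproof\endproof
\renewcommand\endproof{~\hfill\qed\doendproof}
\spnewtheorem{observation}[theorem]{Observation}{\bfseries}{\itshape}
\newcommand{\NP}{\textsf{NP}}
\newcommand{\ii}{\mathrm{i}}

\title{Completing and Saturating Simple Drawings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
In a simple drawing of a graph, two edges meet at most once, in a common endpoint or in a proper crossing. It is known to be \NP-complete to decide whether a prescribed set of edges, or even one prescribed edge, can be inserted into such a drawing. We settle the two versions of the problem in which nothing is prescribed. Deciding whether \emph{all} missing edges can be inserted, that is, whether the drawing extends to a simple drawing of the complete graph, is \NP-complete. This holds even if every vertex misses at most $36$ edges, and the maximization version admits no PTAS unless $\mathsf{P}=\NP$. In contrast, deciding whether \emph{some} missing edge can be inserted takes polynomial time, so saturated drawings can be recognized efficiently. We also decide whether a given edge $uv$ can be inserted in time $2^k$ times a polynomial, where $k$ is the number of vertices not dominated by $\{u,v\}$.
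\end{abstract}

\section{Introduction}

A drawing $D(G)$ of a graph $G=(V,E)$ is \emph{simple} if any two edges have at most one common point, which is a shared endpoint or a proper crossing. As usual, edges are simple arcs with no vertex in their interior, and no three edges cross in one point. We call the edges of the complement $\overline{G}$ \emph{missing}. A set $M$ of missing edges can be \emph{inserted} if some simple drawing of $(V,E\cup M)$ contains $D(G)$. The drawing can be \emph{completed} if the set of all missing edges can be inserted, and it is \emph{saturated} if no missing edge can be inserted.

Much more is known about simple drawings of $K_n$ than about those of other graphs, so it is natural to ask which drawings can be completed. Monotone drawings can~\cite{KS}, and so can separable and crossing-minimizing drawings~\cite{AOV}. On the other hand, Eggleton and later Kyn\v{c}l found a drawing with four edges that cannot (see~\cite{Kyncl,KS}), and there are saturated drawings with only linearly many edges~\cite{HIRS,KPRT}.

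Arroyo, Derka, and Parada~\cite{ADP} proved that deciding whether a prescribed set $M$ can be inserted is \NP-complete, and that finding a largest insertable subset of $M$ is \textsf{APX}-hard. They also gave a polynomial-time algorithm for one edge whose endpoints form a dominating set. Arroyo, Klute, Parada, Vogtenhuber, Seidel, and Wiedera~\cite{AKPVSW} then obtained \NP-completeness for $|M|=1$. Ganian et al.~\cite{GHKPV} gave fixed-parameter algorithms in the number of new edges and new crossings.

These hardness proofs depend on the freedom to choose $M$: they do not control the missing edges outside $M$. Two basic questions were therefore left open. Aichholzer, Orthaber, and Vogtenhuber~\cite{AOV} state the complexity of completing a drawing as an open problem, and point out that the known reductions do not settle it. The authors of~\cite{AKPVSW} ask for the complexity of recognizing saturated drawings, noting that their theorem rules out testing the missing edges one by one.

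\paragraph{Our Contribution}
We answer both questions. In Section~\ref{sec:all} we strengthen the \NP-completeness theorem of~\cite{ADP} to the case in which $M$ consists of all missing edges, and $G$ is complete except for a subgraph of bounded degree. The hardness has a different source than in~\cite{AKPVSW}, since in our instances each missing edge can be inserted on its own. In Section~\ref{sec:gap} we show that completable drawings are even hard to distinguish from drawings in which a constant fraction of the missing edges must be left out. In Section~\ref{sec:some} we recognize saturated drawings in polynomial time. Finally, in Section~\ref{sec:one} we extend the algorithmic result of~\cite{ADP} to pairs that dominate all but a few vertices.

We work on the sphere, which makes no difference for these problems. A drawing is given by its planarization together with its \emph{cells}, the components of its complement.

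\section{Inserting all missing edges is \NP-complete}\label{sec:all}

Our main result is the following.

\begin{theorem}\label{thm:all}
It is \NP-complete to decide whether a simple drawing $D(G)$ can be completed. This holds even if $\overline{G}$ is bipartite with maximum degree at most $36$ and each missing edge can be inserted on its own.
\end{theorem}

A completion has $O(|V|^4)$ crossings, so its planarization certifies membership in \NP. We reduce from 3SAT-5, in which every clause has three distinct variables and every variable occurs in exactly five clauses. Feige~\cite{Feige} proved that, for some constant $\eta>0$, it is \NP-hard to distinguish satisfiable 3SAT-5 formulas from those in which every assignment violates at least an $\eta$-fraction of the clauses.

As in~\cite{ADP}, we use variable, clause, and wire gadgets, each with an edge $uv$ that fits into only two or three regions. The other regions are blocked by edges incident to $v$, as in the small examples of~\cite{ADP,Kyncl}. The new difficulty is that a satisfying assignment must provide an edge between \emph{every} two vertices. We achieve this by placing $u$ and $v$ at almost antipodal points. The idea of joining antipodal vertices by half-circles of freely chosen directions appears in Mohar's drawings of $K_n$~\cite{Mohar}. We twist one hemisphere slightly against the other, which makes selected pairs of such edges cross twice.

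\subsection{Drawing complete graphs with hooks}

We identify the plane with $\mathbb{C}$. A \emph{direction} is a nonzero complex number up to positive scaling. For a point $p$ and a direction $\theta$, let $p^+$, $p^-$, and $\theta^0$ be the points of the unit sphere in $\mathbb{C}\times\mathbb{R}$ obtained by normalizing $(p,1)$, $(p,-1)$, and $(\theta,0)$. The maps $p\mapsto p^{\pm}$ identify the plane with the open upper and lower hemispheres. They send the ray from $p$ with direction $\theta$ to the geodesic arc from $p^\pm$ to the point $\theta^0$ of the equator.

The \emph{hook} $(p,q,\theta)$ is the curve formed by the geodesic arcs $p^+\theta^0$ and $\theta^0q^-$. These are its \emph{upper} and \emph{lower half}, and $\theta^0$ is its \emph{bend}. The rays with direction $\theta$ that start at $p$, at $q$, and at $p+q$ are its \emph{upper ray}, its \emph{lower ray}, and its \emph{shadow}. Two hooks \emph{conflict} if they have different directions, their upper rays meet, and their lower rays meet.

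\begin{observation}\label{obs:shadow}
Hooks with disjoint shadows do not conflict.
\end{observation}

Indeed, adding the equations $p+t\theta=p'+t'\theta'$ and $q+s\theta=q'+s'\theta'$, where $s,s',t,t'\ge0$, gives a common point of the shadows.

Let $P,Q\subset\mathbb{C}$ be finite, let $W$ be a finite set of directions, and let $\mathcal{H}$ be a finite set of hooks $(p,q,\theta)$ with $p\in P$, $q\in Q$, and $\theta\notin W$. Assume that all coordinates are rational. We place a vertex at $p^+$ for each $p\in P$, at $q^-$ for each $q\in Q$, and at $w^0$ for each $w\in W$. A pair of vertices is \emph{ordinary} unless it consists of one vertex of $P$ and one of $Q$. Ordinary pairs are joined by shortest geodesic arcs. The next lemma says that conflicts are the only obstacle to simplicity. It is proved in Appendix~\ref{ap:perturb}.

\begin{lemma}\label{lem:perturb}
In polynomial time we can compute one perturbation of the vertices and bends with the following properties.
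\begin{enumerate}[(i)]
\item Any hooks of $\mathcal{H}$ that join distinct pairs and did not conflict before the perturbation form, together with all ordinary edges, a simple drawing.
\item A subdrawing that was simple before the perturbation, and has no edge inside $W$ and no two hooks of equal direction, changes only by an isotopy.
\end{enumerate}
\end{lemma}

\subsection{Constructing a drawing from a given formula}

Let $\phi$ be a 3SAT-5 formula with clauses $C_1,\dots,C_m$ and variables $x_1,\dots,x_n$, so $n=3m/5$.

\paragraph{Sites and tracks.}
The clause $C_j$ gets a \emph{site} at the point $j\ii$. Three rays with directions of the form $1+\alpha\ii$ start there, one for each literal. The variable $x_k$ gets a site at the point $k$. Two rays with directions of the form $\beta+\ii$ start there, one for each truth value. We call all these rays \emph{tracks}. The slopes $\alpha$ are distinct numbers in $(0,1/2)$ that increase with $j$, and likewise for the slopes $\beta$ and $k$. Thus all tracks have different directions, tracks of different clauses are disjoint, and so are tracks of different variables. Every clause track crosses every variable track.

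For each occurrence of a literal we add a \emph{wire site}, at the crossing of its track with the track of the truth value that makes it false. There are $4m+n\le 5m$ sites. We choose the slopes so that
\begin{equation}\label{eq:generic}
\text{if $z\neq z'$ are sites and $z-z'$ is parallel to a track $\rho$, then $z,z'\in\rho$.}
\end{equation}
This holds for generic slopes. To see it, suppose that $z$ and $z'$ are not both on $\rho$. Replacing the one on $\rho$, if there is one, by the start of $\rho$ does not change the determinant of $z-z'$ and the direction of $\rho$. We then have two distinct points that do not depend on the slope of $\rho$, so the determinant is a nonzero function of that slope.

The directions of the tracks are called \emph{open}, and the directions $1,\ii,-1,-\ii$ are called \emph{closed}. For a site $z$, let $\Delta_z$ consist of the four closed directions and the directions of the two or three tracks containing $z$. Cyclically consecutive directions in $\Delta_z$ form an angle of at most $\pi/2$. We fix one rational representative of each direction that occurs, using the ones above for open and closed directions.

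\paragraph{Gadgets.}
Let $\delta>0$ be sufficiently small. Asymptotic notation refers to $\delta\to0$ with the sites fixed. For $d\in\mathbb{C}$ and $a\in\mathbb{R}$ we write
\[ d[a]=d\,(1+a\delta^2\ii). \]
As a direction, this is $d$ turned counterclockwise by about $a\delta^2$. Put $(c_z,\sigma_z)=(2,1)$ if $z$ is a clause or variable site, and $(c_z,\sigma_z)=(5,-1)$ if $z$ is a wire site. We omit the index when $z$ is clear. The gadget of $z$ has the vertices
\[ u_z=z\in P \qquad\text{and}\qquad v_z=-z[7]\in Q. \]
For each $d\in\Delta_z$ we put $d[c-1]$ and $d[c+1]$ into $W$. The ordinary edges joining these vertices to $u_z$ and $v_z$ are the \emph{walls} of $z$. They form internally disjoint paths from $u_z$ to $v_z$, which cut the sphere into $2|\Delta_z|$ \emph{regions}. The region between $d[c-1]$ and $d[c+1]$ is the \emph{lane} $(z,d)$, and we call it open if $d$ is open. Each open lane contains the hook $(u_z,v_z,d[c])$, which we call a \emph{route} of $z$.

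For $d\in\Delta_z$, let $d'$ be the next direction of $\Delta_z$ clockwise if $\sigma=1$, and counterclockwise if $\sigma=-1$. Let $g$ be the point where the line $z-\sigma\delta\ii d+\mathbb{R}\,d[c]$ meets the ray from $z$ with direction
\[ d'[c+\sigma/2]\ \text{ if $d'$ is open},\qquad d'[c-2\sigma]\ \text{ if $d'$ is closed}. \]
The line is shifted to the side into which this ray points, so $g$ exists and $g=z+O(\delta)$. We add $g$ to $P$ and call the hook $(g,v_z,d[c])$ the \emph{guard} of $d$ at $z$. Let $P_z$ consist of $u_z$ and the $|\Delta_z|$ points $g$. Then $P=\bigcup_z P_z$, and $Q$ is the set of all $v_z$.

\paragraph{The remaining pairs.}
Every hook that we use has a \emph{base} $d$, and its direction is $d[2]$ or $d[5]$. For routes and guards, the base is the direction $d$ in their definition. A pair $(p,v_{z'})$ with $p\in P_z$ and $z\ne z'$ is \emph{mixed}, and its base is the direction of $z-z'$. The set $\mathcal{H}$ consists of the routes, the guards, and both hooks of every mixed pair. None of them has its direction in $W$.

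A \emph{threshold function} $\tau$ assigns a value $\tau_d\in\{-\delta/2,\delta/2\}$ to each open direction $d$, and $\tau_d=0$ to every other direction. Put $h_d(s)=\operatorname{Im}(s/d[3])$. A hook from $p$ to $q$ with base $d$ \emph{obeys} $\tau$ if its direction is
\[ d[2]\ \text{ when } h_d(p+q)<\tau_d,\qquad d[5]\ \text{ when } h_d(p+q)\ge\tau_d. \]
For the guard of $d$ at $z$ we have $h_d(g+v_z)=-\sigma_z\delta+O(\delta^2)$, whereas $h_d(u_z+v_z)=O(\delta^2)$. This gives the following.

\begin{observation}\label{obs:obey}
Guards obey every threshold function. The route of $z$ with base $d$ obeys $\tau$ if and only if $\tau_d=\sigma_z\delta/2$. Exactly one hook of each mixed pair obeys $\tau$, and it does not depend on $\tau$ unless its base is open.
\end{observation}

The drawing $D(G)$ consists of all ordinary edges, all guards, and the obeying hook of every mixed pair whose base is not open, perturbed as in Lemma~\ref{lem:perturb}. The slopes and $\delta$ can be chosen in polynomial time; see Appendix~\ref{ap:perturb}.

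The missing edges are the pairs $u_zv_z$ and the mixed pairs with an open base. They all join $P$ to $Q$, so $\overline G$ is bipartite. If a mixed pair $(p,v_{z'})$ with $p\in P_z$ is missing, then by~\eqref{eq:generic} the site $z$ comes after $z'$ on a track. Hence $z$ is a wire site and $|P_z|=7$. There are at most five such $z$ for a given $z'$, and at most six such $z'$ for a given $z$. Therefore $\overline{G}$ has maximum degree at most $5\cdot 7+1=36$.

\subsection{Reduction from 3SAT-5}

We first show that the guards close exactly the intended regions.

\begin{lemma}\label{lem:gadget}
Let $z$ be a site.
\begin{enumerate}[(a)]
\item The upper rays of the guards at $z$ are disjoint from each other and from the upper rays of the routes of $z$.
\item If $u_zv_z$ is inserted into $D(G)$, then it lies in an open lane of $z$.
\end{enumerate}
\end{lemma}

\begin{proof}
We treat $\sigma=1$; the other case is symmetric. Seen from $z$, a point running along the upper ray of the guard of $d$ turns counterclockwise through the half-open interval of directions
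\[ I_d=\big[\,d'[c+1/2],\,d[c]\,\big)\ \text{ if $d'$ is open},\qquad I_d=\big[\,d'[c-2],\,d[c]\,\big)\ \text{ if $d'$ is closed}. \]
No such interval contains the direction of a route of $z$. Two of them overlap only if they are $I_{d'}$ and $I_d$ with $d'$ closed, and then the overlap is $[\,d'[c-2],d'[c]\,)$. In these directions the guard of $d$ is at distance $O(\delta)$ from $z$. The guard of $d'$ lies on a line at distance $\Theta(\delta)$ from $z$ that forms an angle $O(\delta^2)$ with these directions, so there it is at distance $\Omega(1/\delta)$ from $z$. This proves~(a).

It follows that the walls and guards of $z$ form a simple drawing, so by Lemma~\ref{lem:perturb}(ii) we may ignore the perturbation. All these edges are adjacent to $u_zv_z$ and cannot be crossed by it. In particular, $u_zv_z$ lies in one region. The interior of $I_d$ contains $d'[c+1]$ and $d[c-1]$, and also $d'[c-1]$ if $d'$ is closed. Hence every region other than an open lane is crossed from one side to the other by a guard, which separates $u_z$ from $v_z$ inside that region. This proves~(b).
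\end{proof}

The next lemma is the reason for the twist in the definition of $v_z$.

\begin{lemma}\label{lem:wire}
Let $z$ be a wire site on the track that starts at $y$ and has direction $d$. No simple extension of $D(G)$ has both $u_yv_y$ in the lane $(y,d)$ and $u_zv_z$ in the lane $(z,d)$.
\end{lemma}

\begin{proof}
Write $z=y+\lambda d$ with $\lambda>0$. Then $u_z-u_y=\lambda d$ and $v_y-v_z=\lambda d[7]$. The walls of the two lanes have directions $d[a]$ with $a\in\{1,3\}$ and $d[b]$ with $b\in\{4,6\}$, respectively. For all such $a$ and $b$,
\begin{align*}
u_y+\frac{\lambda b}{b-a}\,d[a]&=u_z+\frac{\lambda a}{b-a}\,d[b],\\
v_y+\frac{\lambda(7-b)}{b-a}\,d[a]&=v_z+\frac{\lambda(7-a)}{b-a}\,d[b],
\end{align*}
and the four coefficients are positive. So in each open hemisphere, both walls of one lane cross both walls of the other, and the lanes intersect in a convex quadrilateral. The eight walls form a simple drawing, so the perturbation preserves this picture.

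Fix one of the two quadrilaterals. Each of its two sides on walls of $z$ separates $u_y$ from $v_y$ inside the lane $(y,d)$. Hence $u_yv_y$ contains an arc that joins these opposite sides within the quadrilateral. In the same way, $u_zv_z$ contains an arc that joins the other two sides, and the two arcs must meet. Thus the edges meet in both quadrilaterals.
\end{proof}

It remains to show that all edges can be drawn at the same time.

\begin{lemma}\label{lem:free}
Two hooks of $\mathcal{H}$ that join different pairs and obey the same threshold function $\tau$ do not conflict.
\end{lemma}

\begin{proof}
Suppose first that both have base $d$. If their directions agree, they do not conflict by definition. Otherwise, note that $h_d$ decreases in direction $d[2]$ and increases in direction $d[5]$. So one shadow stays in $\{h_d<\tau_d\}$ and the other in $\{h_d\ge\tau_d\}$, and Observation~\ref{obs:shadow} applies.

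Now let the bases be different directions $d_1$ and $d_2$. Two disjoint rays with different directions stay disjoint under small changes of their starting points and directions, because they correspond to disjoint compact arcs on the sphere. We use this in the first two of the following three cases.

\emph{At least one hook, say the first, joins a mixed pair.} As $\delta\to0$, the shadows tend to $\{td_1:t\ge\lambda_1\}$ and $\{td_2:t\ge\lambda_2\}$, where $\lambda_1>0$ and $\lambda_2\ge0$. These rays are disjoint, so the shadows are disjoint for small $\delta$.

\emph{The hooks are guards or routes of different sites $z_1$ and $z_2$.} They tend to $(z_1,-z_1,d_1)$ and $(z_2,-z_2,d_2)$. If these two hooks conflicted, we would have
\[ z_2-z_1=t_1d_1-t_2d_2\qquad\text{and}\qquad z_1-z_2=s_1d_1-s_2d_2 \]
with nonnegative coefficients. Adding gives $(t_1+s_1)d_1=(t_2+s_2)d_2$. So all coefficients vanish and $z_1=z_2$, a contradiction. Hence the upper rays or the lower rays are disjoint in the limit, and thus for small $\delta$.

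\emph{The hooks are guards or routes of the same site.} At most one of them is a route, so their upper rays are disjoint by Lemma~\ref{lem:gadget}(a).
\end{proof}

\begin{proof}[of Theorem~\ref{thm:all}]
Suppose that $\phi$ has a satisfying assignment. Select for each variable the track of its value, and for each clause the track of one true literal. At most one of the two tracks through a wire site is selected. For an open direction $d$, set $\tau_d=\delta/2$ if its track is selected and $\tau_d=-\delta/2$ otherwise. By Observation~\ref{obs:obey}, every site has a route that obeys $\tau$. Add one such route for each site, and the obeying hook of each missing mixed pair. Now every pair in $P\times Q$ has exactly one hook, and all these hooks obey $\tau$. By Lemmas~\ref{lem:free} and~\ref{lem:perturb}(i), we obtain a completion of $D(G)$.

Conversely, suppose that all edges $u_zv_z$ can be inserted together. By Lemma~\ref{lem:gadget}(b), each of them lies in the lane of a track through its site. Give each variable the value corresponding to the track used by its site. Consider a clause, whose site uses the track of a literal $\ell$. By Lemma~\ref{lem:wire}, the wire site on this track uses its other track, which belongs to the value that makes $\ell$ false. By the same lemma, the variable site does not use that track. So $\ell$ is true, and $\phi$ is satisfied.

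Finally, for any formula $\phi$, each missing edge has a hook that obeys some threshold function. By Lemmas~\ref{lem:free} and~\ref{lem:perturb}(i), it can be inserted on its own.
\end{proof}

Since $\overline G$ is bipartite, the endpoints of every missing edge form a dominating set of $G$. So the condition that makes one edge easy in~\cite{ADP} does not help with completion.

\section{Maximizing the number of edges admits no PTAS}\label{sec:gap}

The \textsf{APX}-hardness proof in~\cite{ADP} needs a prescribed set of candidates, and it uses instances in which not all of them can be inserted. Our construction avoids both restrictions.

\begin{theorem}\label{thm:gap}
There is a constant $\gamma>0$ for which it is \NP-hard to distinguish simple drawings that can be completed from those in which every insertable set contains at most a $(1-\gamma)$-fraction of the missing edges. This holds under the restrictions of Theorem~\ref{thm:all}.
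\end{theorem}

\begin{proof}
If $\phi$ is satisfiable, then $D(G)$ can be completed. Suppose that every assignment violates at least $\eta m$ clauses, and consider an extension that omits $t$ of the edges $u_zv_z$. Read off an assignment as above, choosing an arbitrary value for a variable whose edge is omitted. The argument above shows that a clause is satisfied whenever the edges of its own site, its three wire sites, and its three variable sites are present. An omitted edge affects at most five clauses, so $t\ge\eta m/5$. There are at most $36|Q|\le180m$ missing edges, so we can take $\gamma=\eta/900$.
\end{proof}

\section{Inserting some edge takes polynomial time}\label{sec:some}

Inserting an edge is hard when both endpoints are prescribed~\cite{AKPVSW}. We show that it becomes easy as soon as one endpoint is free.

\begin{theorem}\label{thm:some}
Given a simple drawing $D(G)$ and a vertex $u$, in polynomial time we can either insert a missing edge incident to $u$ or conclude that none can be inserted.
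\end{theorem}

We use the dual formulation from~\cite{ADP}. The dual multigraph has a node for each cell. For each edge of the planarization it has a \emph{link}, possibly a loop, between the cells on its two sides. The \emph{color} of the link is the corresponding edge of $G$. A walk is \emph{heterochromatic} if no color repeats. A missing edge $uv$ can be inserted if and only if some heterochromatic walk leads from a cell incident to $u$ to a cell incident to $v$ and avoids the colors of the edges at $u$ and $v$. Note that such a walk can always be shortened to a path.

The search for such a walk is hard because a cell can be reached with many different sets of colors. We will see that reaching one cell with two different sets already yields an insertable edge.

Call an arc \emph{valid} if its interior avoids all vertices and crossings and it has at most one point in common with each edge, which is a proper crossing or a common endpoint. To \emph{follow} a part of an edge $e$ means to run closely alongside it. Since the drawing is simple, an arc that follows $e$ crosses every edge at most once and crosses no edge adjacent to $e$.

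\begin{lemma}\label{lem:lens}
Let $R$ be a closed disk bounded by two valid arcs $\alpha$ and $\beta$ from $p$ to $q$, where $p$ and $q$ are not on $D(G)$. If $R$ contains a vertex, then $R$ contains a valid arc from $p$ to some vertex. Such an arc can be found in polynomial time.
\end{lemma}

\begin{proof}
We use induction on the number of edges that meet $R$. Suppose first that no edge crosses $\alpha$ or $\beta$. Walk inside $R$ from $p$ towards a vertex. If an edge is encountered on the way, then it lies inside $R$, and we follow it to an endpoint.

Otherwise we may assume that $\alpha$ is crossed. Let $x$ be the first crossing on $\alpha$, say with the edge $e$, and trace $e$ from $x$ into $R$. If $e$ ends before leaving $R$, we go along $\alpha$ until just before $x$ and then follow $e$ to that endpoint. If not, then $e$ leaves $R$ at a point $y$, which lies on $\beta$ because $\alpha$ is valid. The edge $e$ has no further point on the boundary of $R$, so $e\cap R$ is a single chord $xy$. It cuts $R$ into two disks $R_p\ni p$ and $R_q\ni q$.

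\emph{Case 1: $R_p$ contains a vertex.} Let $\alpha'$ run along $\alpha$ until just before $x$ and then follow the chord up to $\beta$. It is valid because $\alpha$ has no crossing before $x$. Together with an initial part of $\beta$, it bounds a disk in $R_p$ that contains all vertices of $R_p$ and is disjoint from $e$. We apply the induction hypothesis to this disk.

\emph{Case 2: $R_p$ contains no vertex.} Let $p'$ be a point of $\alpha$ just after $x$. Let $\beta'$ start at $p'$, follow the chord inside $R_q$ up to $\beta$, and continue along $\beta$ to $q$. We claim that $\beta'$ is valid. Let $f$ be an edge that crosses the chord, and trace it into $R_p$. It cannot end there, it cannot cross $e$ again, and it cannot cross $\alpha$ before $x$. So it crosses $\beta$ before $y$, and hence not after $y$. This proves the claim.

The arc $\beta'$ and the part of $\alpha$ from $p'$ to $q$ bound a disk that contains all vertices of $R$ and is disjoint from $e$. By induction, this disk contains a valid arc from $p'$ to a vertex. We prepend the part of $\alpha$ from $p$ to $p'$, which crosses only $e$.

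There are at most $|E|$ recursive steps, and each adds one arc with at most $|E|$ crossings to the planarization. So the procedure takes polynomial time.
\end{proof}

\begin{proof}[of Theorem~\ref{thm:some}]
Delete from the dual all links whose color is an edge at $u$. For each cell $F_0$ incident to $u$, we grow a tree $T$ with root $F_0$. For a cell $F$ in $T$, let $X(F)$ be the set of colors on the tree path from $F_0$ to $F$. As long as some link with a color outside $X(F)$ joins a cell $F$ in $T$ to a cell not in $T$, we add that link to $T$. Thus all tree paths from the root are heterochromatic.

When the process stops, every link that leaves a cell $F$ of $T$ and has a color $e\notin X(F)$ leads to a cell $F'$ of $T$. We test whether all these links satisfy
\begin{equation}\label{eq:consistent}
X(F')=X(F)\cup\{e\}.
\end{equation}
Suppose that they do. By induction on the length, every heterochromatic walk from $F_0$ ends in a cell $F$ of $T$ and has color set exactly $X(F)$. So a missing edge $uv$ can be inserted starting in $F_0$ if and only if $v$ is incident to a cell $F$ of $T$ such that $X(F)$ contains no edge at $v$. We check this directly.

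Suppose now that a link violates~\eqref{eq:consistent}. It is not in $T$, so it closes a cycle $C$ with $T$. Let $F^*$ be the last common cell of the tree paths to $F$ and $F'$. We draw $T$, this link, and an arc from $u$ to the root inside $F_0$, without crossings among them. Let $p$ be the point representing $F^*$, and let $\pi$ be the resulting valid arc from $u$ through the root to $p$. It meets $C$ only in $p$.

Split $C$ into the arc $\alpha$ that goes from $p$ down the tree to $F$ and then along the link to $F'$, and the arc $\beta$ that goes from $p$ down the tree to $F'$. If $F'=F^*$, we let $\beta$ be a short uncrossed piece of $C$. Both arcs are valid, and they cross the edge sets
\[ (X(F)\cup\{e\})\setminus X(F^*)\qquad\text{and}\qquad X(F')\setminus X(F^*). \]
These sets differ, so some edge crosses $C$ exactly once. Hence both sides of $C$ contain a vertex.

Let $R$ be the closed side of $C$ that does not contain $u$. Lemma~\ref{lem:lens} gives a valid arc $\pi'\subseteq R$ from $p$ to a vertex $v$. Every edge that is incident to $u$ or crossed by $\pi$ has a point outside $R$ and does not cross $C$, so it is disjoint from $R$. It follows that $v$ is not adjacent to $u$, and that no edge meets both $\pi$ and $\pi'$. Thus we can insert $uv$ as $\pi\cup\pi'$.
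\end{proof}

We can apply Theorem~\ref{thm:some} to every vertex, and repeat as long as an edge is found. All drawings that arise have $O(|V|^4)$ crossings, so we obtain:

\begin{corollary}
In polynomial time we can decide whether a simple drawing is saturated, and we can extend any simple drawing to a saturated one on the same vertices.
\end{corollary}

\section{Inserting one edge with few undominated vertices}\label{sec:one}

Counting color sets also helps when both endpoints are prescribed. The case $k=0$ of the following theorem is the algorithmic result of~\cite{ADP}.

\begin{theorem}\label{thm:one}
Let $uv$ be a missing edge of a simple drawing $D(G)$ of size $N$, and suppose that exactly $k$ vertices of $V\setminus\{u,v\}$ are adjacent to neither $u$ nor $v$. Then we can decide in time $2^kN^{O(1)}$ whether $uv$ can be inserted.
\end{theorem}

\begin{proof}
Delete all links whose color is an edge at $u$ or $v$, and fix a cell $F_0$ incident to $u$. Call $(F,X)$ a \emph{state} if some heterochromatic walk from $F_0$ to $F$ has color set $X$. A graph search lists all states in polynomial time per state, and we only need to know whether one of them has $F$ incident to $v$. So it suffices to show that each cell occurs in at most $2^{k+1}$ states.

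The walks of two states $(F,X)$ and $(F,X')$ form a closed curve. The edges that it crosses an odd number of times are those of $X\triangle X'$. The complement of a closed curve in general position has a checkerboard coloring, so $X\triangle X'$ is the set of edges between the two classes of a bipartition of $V$. It contains no edge at $u$ or $v$. Hence $u$ is in the same class as its neighbors, and so is $v$. The bipartition is therefore determined by which of $v$ and the $k$ undominated vertices are in the class of $u$. For fixed $X$, this leaves at most $2^{k+1}$ possibilities for $X'$.
\end{proof}

The reduction in~\cite{AKPVSW} produces a number of vertices linear in the size of the formula. So $2^k$ cannot be replaced by $2^{o(k)}$ unless the Exponential Time Hypothesis~\cite{IPZ} fails.

\section{Conclusions}

We showed that it is \NP-complete to decide whether all missing edges can be inserted into a simple drawing, while it takes polynomial time to decide whether at least one can. Our hard instances miss a bounded number of edges at each vertex, and we did not try to optimize the bound. The mixed pairs along a track have to stay undrawn in our construction, so it does not cover the most restricted case.

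\begin{problem}
What is the complexity of deciding whether a simple drawing of $K_n$ minus a matching can be completed?
\end{problem}

\appendix

\section{Proof of Lemma~\ref{lem:perturb}}\label{ap:perturb}

\begin{proof}
By an \emph{arc} we mean an ordinary edge or a half of a hook. We perturb in two steps and draw the edges inside $W$ only at the end. Each step is so small that disjoint arcs stay disjoint, distinct bends stay distinct, and proper crossings persist and keep their order along each arc. This gives~(ii).

\emph{Step 1: separating equal directions.} Move the points of $P$ and $Q$ so that $\det(p+q,p'+q')\ne0$ whenever $(p,q)\ne(p',q')$. Represent equal directions by the same number $\theta$, and replace each hook $(p,q,\theta)$ by $(p,q,\theta+\kappa(p+q))$ for a small $\kappa>0$. Consider two hooks of different pairs that had the same direction $\theta$, and put $s=p+q$ and $s'=p'+q'$. Then
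\[ \det(\theta+\kappa s,\theta+\kappa s')=\kappa\det(\theta,s'-s)+\kappa^2\det(s,s'), \]
which is nonzero for small $\kappa$. Since
\[ s+t(\theta+\kappa s)=-\theta/\kappa+(t+1/\kappa)(\theta+\kappa s), \]
the two new shadows lie on different open rays from $-\theta/\kappa$. By Observation~\ref{obs:shadow}, the new hooks do not conflict.

Two hooks that had different directions and did not conflict already had disjoint upper halves or disjoint lower halves, and this persists. So any two hooks as in~(i) now have distinct bends, and their upper halves or their lower halves are disjoint.

\emph{Step 2: general position.} Move the vertices of $W$ slightly into the open upper hemisphere, move the other vertices slightly, and move the bends slightly along the equator. We require that the great circle of an arc contains no vertex or bend other than the ends of the arc, and that no three arcs have a common interior point. Each arc has at least one end that moves freely, so each requirement follows from the nonvanishing of a nonzero polynomial. Now any two arcs are shorter than a half-circle and lie on different great circles. Hence they share at most one point, which is a common end or a proper crossing.

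It remains to check that, for any two edges in~(i), at most one pair of their arcs meets. This is clear for two ordinary edges. For two hooks it follows from Step~1, since the upper half of one misses the lower half of the other. An ordinary edge inside $P\cup W$ lies in the open upper hemisphere and misses all lower halves. An ordinary edge inside $Q$ misses all upper halves. An edge from $Q$ to $w\in W$ originally met the closed upper hemisphere only in $w^0$, which was not a bend. So it missed all upper halves, and it still does. This proves~(i).

\emph{Running time.} We represent points of the sphere by unnormalized rational vectors. Each positive distance or angle to be preserved is determined by a bounded number of these vectors, so it is at least $2^{-L}$ with $L$ polynomial in the input size. Apart from these bounds, we need polynomially many nonzero polynomials not to vanish, each of bounded degree in a bounded number of variables. We achieve this by fixing one variable at a time. Each polynomial becomes identically zero for only a bounded number of values, so it suffices to try polynomially many values in the allowed interval.
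\end{proof}

The same method finds slopes satisfying~\eqref{eq:generic}, each within its own subinterval of $(0,1/2)$. Once the slopes are fixed, all points and directions of Section~\ref{sec:all} are rational functions of $\delta$ of bounded degree, with coefficients of polynomial bit size. Every property that we claimed for small $\delta$ is decided by the signs of polynomials in $\delta$ of the same kind. By Cauchy's bound on the roots of a polynomial, these signs are constant on $(0,2^{-L}]$ for some $L$ polynomial in $m$. So we can take $\delta=2^{-L}$, and the planarization of $D(G)$ can be computed in polynomial time.

\end{document}
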